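\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[section]
\newtheorem{fact}[claim]{Fact}
\newtheorem{con}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\title{The existence of a path-factor without small paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a set of integers greater than one with greatest common divisor $1$, and let $g$ be the largest integer which is not a sum of members of $L$.
In this paper, we prove that a graph $G$ can be partitioned into paths with orders in $L$ whenever $G-X$ has at most $\frac{2}{2g-1}|X|$ isolated vertices for all $X\subseteq V(G)$.
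This is best possible for every $L$.
We also prove that, for every set $\F$ of connected graphs containing $P_{2}$, the problem of forcing an $\F$-factor by a condition on small odd components is equivalent, up to a factor of $18$ in the coefficient, to its special case for tough graphs.
As a consequence, we determine the finite sets $\F$ containing $P_{2}$ for which such a condition exists.
\end{abstract}

\section{Introduction}\label{sec1}

All graphs considered here are finite and simple.
For a graph $G$, we write $|G|$ for its order, $c(G)$ for the number of its components, and $c_{j}(G)$ for the number of its components of order $j$.
We set $i(G)=c_{1}(G)$.
The path and the complete graph of order $n$ are denoted by $P_{n}$ and $K_{n}$.
The only vertex of $P_{1}$ is regarded as its endvertex.
We write $H_{1}+H_{2}$ for the join of $H_{1}$ and $H_{2}$, and $mH$ for the disjoint union of $m$ copies of $H$.
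A graph $G$ is {\it hypomatchable} if the deletion of any one vertex leaves a graph with a perfect matching.
It is {\it $t$-tough} if $|X|\geq t\,c(G-X)$ whenever $c(G-X)\geq 2$.
Other terminology follows \cite{D}.

Let $\F$ be a set of connected graphs of order at least $2$.
An {\it $\F$-factor} of $G$ is a spanning subgraph all of whose components are copies of members of $\F$.
When $\F=\{P_{l}\mid l\in L\}$, we speak of a {\it $P_{L}$-factor}.
The following two theorems obtain such factors from a bound on the number of isolated vertices.

\begin{Thm}[Akiyama, Avis and Era~\cite{AAE}]\label{ThmA}
The inequality $i(G-X)\leq 2|X|$ holds for all $X\subseteq V(G)$ if and only if $G$ has a $\{P_{2},P_{3}\}$-factor.
\end{Thm}

\begin{Thm}[Kano, Lu and Yu~\cite{KLY}]\label{ThmB}
If $i(G-X)\leq \frac{2}{3}|X|$ for all $X\subseteq V(G)$, then $G$ has a $\{P_{3},P_{4},P_{5}\}$-factor.
\end{Thm}

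In the second case, too, an exact criterion is available (Kaneko~\cite{K}).
One cannot expect this in general, because deciding the existence of a $\{P_{2},P_{2k+1}\}$-factor is {\bf NP}-complete for each $k\geq 2$ (Loebl and Poljak~\cite{LP}).
Egawa and Furuya proposed to look for sufficient conditions of Tutte type for these hard problems.
They gave sharp conditions for $k=2$ in \cite{EF1} and for $k\in\{3,4\}$ in \cite{EF2}.

\begin{Thm}[Egawa and Furuya~\cite{EF1}]\label{ThmC}
Every graph $G$ such that $c_{1}(G-X)+\frac{2}{3}c_{3}(G-X)\leq \frac{4}{3}|X|+\frac{1}{3}$ for all $X\subseteq V(G)$ has a $\{P_{2},P_{5}\}$-factor.
\end{Thm}

For an odd integer $N\geq 1$, let $s_{N}(G)=c_{1}(G)+c_{3}(G)+\cdots +c_{N}(G)$.
It was conjectured in \cite{EF1} that, for $k\geq 3$, the condition $s_{2k-1}(G-X)\leq \frac{4k+6}{8k+3}|X|$ forces a $\{P_{2},P_{2k+1}\}$-factor.
Egawa, Furuya and Ozeki~\cite{EFO} disproved this for large $k$.
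They also proved the following theorem, which is, to our knowledge, the best published result for general $k$.

\begin{Thm}[Egawa, Furuya and Ozeki~\cite{EFO}]\label{ThmD}
Let $k\geq 3$.
Every graph $G$ such that $s_{2k-1}(G-X)\leq \frac{5}{6k^{2}}|X|$ for all $X\subseteq V(G)$ has a $\{P_{2},P_{2k+1}\}$-factor.
\end{Thm}

These results leave two questions.
Which factors can be forced by a condition of this kind, and what is the best coefficient?
Our first theorem answers both questions for all path-factor problems at once, in the case where only isolated vertices are counted.

\begin{thm}\label{thm1}
Let $L$ be a set of integers greater than one with greatest common divisor $1$.
Let $g$ be the largest positive integer which is not a sum of (not necessarily distinct) members of $L$.
If a graph $G$ satisfies
$$
i(G-X)\leq \frac{2}{2g-1}|X|\quad\mbox{for all }X\subseteq V(G),
$$
then $G$ has a $P_{L}$-factor.
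\end{thm}

For every such $L$, the theorem becomes false if $2|X|$ is replaced by $2|X|+1$.
If the greatest common divisor of $L$ exceeds $1$, then no positive coefficient is sufficient.

The cases $L=\{2,3\}$ and $L=\{3,4,5\}$ are the sufficiency part of Theorem~\ref{ThmA} and Theorem~\ref{ThmB}.
More generally, $\frac{2}{2k-3}$ is the exact coefficient for a factor consisting of paths of order at least $k$.
For $L=\{2,2k+1\}$, the exact coefficient is $\frac{2}{4k-3}$.
Thus in Theorem~\ref{ThmD}, one may disregard all components of order greater than one, and at the same time raise the coefficient from order $k^{-2}$ to order $k^{-1}$.

Our second theorem deals with larger odd components and with factors whose components need not be paths.
It shows that the general problem is equivalent to its special case for tough graphs, up to an absolute constant.

\begin{thm}\label{thm2}
Let $\F$ be a set of connected graphs with $P_{2}\in \F$, let $N\geq 1$ be an odd integer, and let $t\geq 1$ be an integer.
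\begin{enumerate}[{\upshape(i)}]
\item
Suppose that every graph $G$ with $s_{N}(G-X)\leq \frac{1}{t}|X|$ for all $X\subseteq V(G)$ has an $\F$-factor.
Then so does every $t$-tough graph of order at least $N+t$.
\item
Suppose that every $t$-tough graph whose order is odd and at least $N+t$ has an $\F$-factor.
Then so does every graph $G$ with $s_{N}(G-X)\leq \frac{1}{18t}|X|$ for all $X\subseteq V(G)$.
\end{enumerate}
\end{thm}

This yields a complete answer to the first question for finite sets containing $P_{2}$.

\begin{cor}\label{cor1}
For a finite set $\F$ of connected graphs with $P_{2}\in \F$, the following are equivalent.
\begin{enumerate}[{\upshape(a)}]
\item
There is $\varepsilon >0$ such that every graph $G$ with $i(G-X)\leq \varepsilon |X|$ for all $X\subseteq V(G)$ has an $\F$-factor.
\item
There are $\varepsilon >0$ and an odd $N\geq 1$ such that every graph $G$ with $s_{N}(G-X)\leq \varepsilon |X|$ for all $X\subseteq V(G)$ has an $\F$-factor.
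\item
$\F$ contains a tree of odd order.
\end{enumerate}
If $\F$ contains a tree of odd order $h$, then {\upshape(a)} holds with $\varepsilon =\frac{1}{18h}$.
\end{cor}

For every tree $H$ of odd order $h\geq 5$ and $\F=\{P_{2},H\}$, statement (a) fails with $\varepsilon =\frac{1}{h-3}$.
Hence the best coefficient in (a) has order $h^{-1}$, whatever the shape of $H$.

It is natural to ask whether the coefficient in Theorem~\ref{ThmD} can be made independent of $k$.
We do not settle this question, but Theorem~\ref{thm2} locates its difficulty.
Chv\'{a}tal~\cite{C} conjectured that, for some $t_{0}$, every $t_{0}$-tough graph of order at least $3$ is hamiltonian.

\begin{cor}\label{cor2}
For $\varepsilon >0$, let $U(\varepsilon )$ be the following statement: for every $k\geq 1$, every graph $G$ with $s_{2k-1}(G-X)\leq \varepsilon |X|$ for all $X\subseteq V(G)$ has a $\{P_{2},P_{2k+1}\}$-factor.
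Let $t\geq 1$ be an integer.
\begin{enumerate}[{\upshape(i)}]
\item
If Chv\'{a}tal's conjecture holds with $t_{0}=t$, then $U(\frac{1}{18t})$ holds.
\item
If $U(\frac{1}{t})$ holds, then every $(t+1)$-tough graph contains a path which misses at most $t$ vertices.
\end{enumerate}
\end{cor}

For comparison with (ii), Segal and Verstraete~\cite{SV} recently showed that every $15$-tough graph of order $n$ has a cycle of length $\Omega (n^{1/20})$.
Our proof of Theorem~\ref{thm2}(ii) applies its hypothesis only to induced subgraphs of $G$, so (i) also holds within any hereditary class.
For example, $10$-tough chordal graphs of order at least $3$ are hamiltonian~\cite{KK}, and hence $U(\frac{1}{180})$ is true for chordal graphs.

Section~\ref{sec2} contains a simple necessary condition.
We prove Theorem~\ref{thm1} in Section~\ref{sec3}, and Theorem~\ref{thm2} and its corollaries in Sections~\ref{sec4} and \ref{sec5}.
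The assertions on sharpness are verified in Section~\ref{sec6}.
The following fact is immediate from the definition of toughness.

\begin{fact}\label{fact1}
If one vertex is deleted from a $(t+1)$-tough graph, then the resulting graph is $t$-tough.
\end{fact}

We close the introduction with a conjecture on sets which need not contain $P_{2}$.
It holds for sets of paths by Theorem~\ref{thm1}, and for sets containing $P_{2}$ by Corollary~\ref{cor1}.

\begin{con}
Let $\F$ be a finite set of trees whose orders have greatest common divisor $1$.
Then there is $\varepsilon >0$ such that every graph $G$ with $i(G-X)\leq \varepsilon |X|$ for all $X\subseteq V(G)$ has an $\F$-factor.
\end{con}

\section{A necessary condition for a component-factor}\label{sec2}

The following standard observation is used in Section~\ref{sec6}.

\begin{prop}\label{prop2.1}
Suppose that each member of $\F$ has maximum degree at most $\Delta $ and that $G$ has an $\F$-factor.
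Then for every $X\subseteq V(G)$, at most $\Delta |X|$ components of $G-X$ have no $\F$-factor.
\end{prop}

\begin{proof}
Let $F$ be an $\F$-factor of $G$, and let $C$ be a component of $G-X$.
If no edge of $F$ joins $C$ to $X$, then the components of $F$ contained in $C$ form an $\F$-factor of $C$.
Since at most $\Delta |X|$ edges of $F$ are incident with $X$, the proposition follows.
\end{proof}

\section{A partition into long paths}\label{sec3}

A {\it path-partition} of $G$ is a set of disjoint paths of $G$, possibly of order one, which cover $V(G)$.
Throughout this section, we fix an integer $k\geq 2$.
A path is {\it short} if its order is less than $k$.
For a path-partition $\PP$, set
$$
f(\PP)=\sum _{P\in \PP}\max\{0,k-|P|\}.
$$
We derive Theorem~\ref{thm1} from the following defect version.

\begin{thm}\label{thm3}
For every graph $G$, there are a path-partition $\PP$ of $G$ and a set $X\subseteq V(G)$ such that
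$$
f(\PP)\leq (2k-3)\,i(G-X)-2|X|.
$$
\end{thm}

The proof arranges the paths in levels according to their distance from the short paths.
A path of order at least $2k$ can pass a segment down to the preceding level without becoming short.
This exchange is a rotation of a linear forest in the sense of P\'{o}sa (see \cite{CDG}).
When no such exchange is possible, the endvertices of the paths in all levels form an independent set with few neighbors.

\begin{proof}[Proof of Theorem~\ref{thm3}]
For a path-partition $\PP$, let $\LL_{0}(\PP)$ be the set of its short paths.
For $j\geq 1$, let $\LL_{j}(\PP)$ be the set of those paths in $\PP-\bigcup _{h<j}\LL_{h}(\PP)$ which contain a neighbor of an endvertex of some path in $\LL_{j-1}(\PP)$.
Let $n_{j}(\PP)$ be the sum of the orders of the paths in $\LL_{j}(\PP)$.
Choose $\PP$ so that
\begin{enumerate}[{\bf (P1)}]
\item
$f(\PP)$ is minimum;
\item
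subject to (P1), $|\PP|$ is minimum; and
\item
subject to (P1) and (P2), $(n_{1}(\PP),n_{2}(\PP),\ldots )$ is lexicographically maximum.
\end{enumerate}
Write $\LL_{j}=\LL_{j}(\PP)$.
By definition,
\begin{equation}\label{eq3.1}
\mbox{all neighbors of an endvertex of a path in $\LL_{h}$ lie on paths in $\LL_{0}\cup \cdots \cup \LL_{h+1}$.}
\end{equation}

\begin{claim}\label{cl3.1}
\begin{enumerate}[{\upshape(i)}]
\item
Endvertices of distinct paths in $\PP$ are nonadjacent.
\item
For $j\geq 1$, each path in $\LL_{j}$ has two distinct endvertices, and they are nonadjacent.
\end{enumerate}
\end{claim}

\begin{proof}
Replacing two members $P$ and $Q$ of $\PP$ by a single path with vertex set $V(P)\cup V(Q)$ does not increase $f$, and it decreases the number of paths.
By (P1) and (P2), there is no such path.
This proves (i).

Let $Q\in \LL_{j}$ with $j\geq 1$.
Then $|Q|\geq k\geq 2$, and some $w\in V(Q)$ is adjacent to an endvertex of a path $P\in \LL_{j-1}$.
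If the endvertices of $Q$ are adjacent, then the subgraph induced by $V(Q)$ has a hamiltonian path starting at $w$.
Appending it to $P$ gives a path with vertex set $V(P)\cup V(Q)$, a contradiction.
\end{proof}

\begin{claim}\label{cl3.2}
For $j\geq 1$, each path in $\LL_{j}$ has order at most $2k-1$.
\end{claim}

\begin{proof}
Suppose that $Q\in \LL_{j}$ and $|Q|\geq 2k$.
Take a path $P\in \LL_{j-1}$, an endvertex $x$ of $P$ and a vertex $w\in V(Q)$ with $xw\in E(G)$.
The graph $Q-w$ has at least $2k-1$ vertices and at most two components, so it has a component $Q'$ with $|Q'|\geq k$.
Now $Q-V(Q')$ is a path having $w$ as an endvertex.
Let $P'$ be the path obtained by joining it to $P$ with the edge $xw$, and set
$$
\PP'=(\PP-\{P,Q\})\cup \{P',Q'\}.
$$
Then $\PP'$ is a path-partition, $|\PP'|=|\PP|$, $|P'|>|P|$, and $Q'$ is not short.

If $j=1$, then $P$ is short.
Hence $f(\PP')<f(\PP)$, contrary to (P1).

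Thus $j\geq 2$.
None of $P,Q,P',Q'$ is short, and so $f(\PP')=f(\PP)$ and $\LL_{0}(\PP')=\LL_{0}$.
By (\ref{eq3.1}), an endvertex of a path in $\LL_{h}$ has no neighbor on $Q$ if $h\leq j-2$, and has no neighbor on $P$ if $h\leq j-3$.
It follows by induction on $h$ that $\LL_{h}(\PP')=\LL_{h}$ for $0\leq h\leq j-2$.
The endvertices of the paths in $\LL_{j-2}$ have a neighbor on $P$, and hence on $P'$, but have none on $Q'$.
Therefore
$$
\LL_{j-1}(\PP')=(\LL_{j-1}-\{P\})\cup \{P'\}.
$$
Consequently $n_{h}(\PP')=n_{h}(\PP)$ for $1\leq h\leq j-2$ and $n_{j-1}(\PP')>n_{j-1}(\PP)$, contrary to (P3).
\end{proof}

Let $W$ be the set of vertices on the paths in $\bigcup _{j\geq 0}\LL_{j}$.
Let $I$ consist of one endvertex of each path in $\LL_{0}$ and both endvertices of each path in $\bigcup _{j\geq 1}\LL_{j}$.
Set $X=W-I$.
By Claim~\ref{cl3.1}, $I$ is independent.
By (\ref{eq3.1}), all neighbors of its vertices lie in $W$.
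Thus every vertex of $I$ is isolated in $G-X$, and
\begin{align*}
(2k-3)\,i(G-X)-2|X|&\geq (2k-1)|I|-2|W|\\
&=\sum _{P\in \LL_{0}}(2k-1-2|P|)+\sum _{j\geq 1}\sum _{Q\in \LL_{j}}2(2k-1-|Q|).
\end{align*}
By Claim~\ref{cl3.2}, the last double sum is nonnegative.
For $P\in \LL_{0}$, we have $2k-1-2|P|\geq k-|P|$ because $|P|\leq k-1$.
Hence the right-hand side is at least $f(\PP)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Since $1$ is not a sum of members of $L$, we have $g\geq 1$.
Apply Theorem~\ref{thm3} with $k=g+1$.
As $2k-3=2g-1$, the assumption on $G$ gives $f(\PP)=0$.
Thus the order of each path in $\PP$ exceeds $g$, and so is a sum of members of $L$.
Cutting each path accordingly, we obtain a $P_{L}$-factor.
\end{proof}

\section{A tough subgraph in a hypomatchable graph}\label{sec4}

The following theorem is the main step in the proof of Theorem~\ref{thm2}.

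\begin{thm}\label{thm4}
Let $N\geq 1$ be an odd integer, and let $t\geq 1$ be an integer.
Let $C$ be a hypomatchable graph such that $s_{N}(C-X)\leq \frac{1}{18t}|X|$ for all $X\subseteq V(C)$.
Then $C$ has a $t$-tough induced subgraph $D$ such that $|D|$ is odd, $|D|\geq N+t$, and $C-V(D)$ has a perfect matching.
\end{thm}

It is a familiar device to obtain tough pieces of a graph by deleting a set which creates many components for its size.
Here we delete only unions of edges of a fixed matching, so that each piece keeps a perfect matching.

\begin{proof}
Set $\lambda =9t$, so that
\begin{equation}\label{eq4.1}
2\lambda \,s_{N}(C-X)\leq |X|\quad\mbox{for all }X\subseteq V(C).
\end{equation}
The order of $C$ is odd, and $s_{N}(C)=0$ by (\ref{eq4.1}).
Hence $|C|\geq 3$.
Fix a vertex $r$ of $C$, set $C'=C-r$, and let $M$ be a perfect matching of $C'$.
We call a subset of $V(C')$ {\it closed} if no edge of $M$ has exactly one endvertex in it.

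Choose a closed set $Y$ which maximizes $\lambda \,c(C'-Y)-|Y|$.
Let $B_{1},\ldots ,B_{p}$ be the components of $C'-Y$.
Their vertex sets are closed.
Comparing $Y$ with the empty set, we get
\begin{equation}\label{eq4.2}
\lambda p\geq |Y|+\lambda ,
\end{equation}
and in particular $p\geq 1$.

\begin{claim}\label{cl4.1}
There is $B\in \{B_{1},\ldots ,B_{p}\}$ such that
\begin{equation}\label{eq4.3}
2\lambda \,s_{N}(B-X)\leq |X|+\lambda \quad\mbox{for all }X\subseteq V(B).
\end{equation}
\end{claim}

\begin{proof}
Otherwise, for each $j$, there is $X_{j}\subseteq V(B_{j})$ with $2\lambda \,s_{N}(B_{j}-X_{j})>|X_{j}|+\lambda $.
Set $X=\{r\}\cup Y\cup X_{1}\cup \cdots \cup X_{p}$.
By (\ref{eq4.2}),
$$
2\lambda \,s_{N}(C-X)>\sum _{j=1}^{p}|X_{j}|+\lambda p\geq \sum _{j=1}^{p}|X_{j}|+|Y|+\lambda \geq |X|,
$$
contrary to (\ref{eq4.1}).
\end{proof}

Fix such a component $B$.
If $Z\subseteq V(B)$ is closed, then so is $Y\cup Z$, and $c(C'-(Y\cup Z))=p-1+c(B-Z)$.
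Hence the choice of $Y$ gives
\begin{equation}\label{eq4.4}
c(B-Z)\leq 1+\frac{|Z|}{\lambda }\quad\mbox{for every closed set }Z\subseteq V(B).
\end{equation}

\begin{claim}\label{cl4.2}
$|B|$ is even and $|B|\geq N+t+1$.
\end{claim}

\begin{proof}
Since $V(B)$ is closed, $|B|$ is even.
Suppose that $|B|\leq N+t$.
Let $X$ consist of $|B|-N$ vertices of $B$ if $|B|>N$, and of one vertex of $B$ otherwise.
Then $|X|\leq t$, and $|B-X|$ is odd and at most $N$.
Thus $s_{N}(B-X)\geq 1$.
Now (\ref{eq4.3}) yields $2\lambda \leq t+\lambda $, which is false.
\end{proof}

\begin{claim}\label{cl4.3}
$B$ is $\frac{3t}{2}$-tough.
\end{claim}

\begin{proof}
Let $X\subseteq V(B)$ be a set with $c(B-X)\geq 2$.
Let $Z$ be the smallest closed set containing $X$.
Then $Z\subseteq V(B)$ and $|Z|\leq 2|X|$.
Let $q_{1}$ be the number of components of $B-X$ having a vertex outside $Z$, and let $q_{2}$ be the number of the remaining components.

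Each component of the first kind contains a component of $B-Z$.
Hence by (\ref{eq4.4}),
\begin{equation}\label{eq4.5}
q_{1}\leq 1+\frac{2|X|}{\lambda }.
\end{equation}
Let $I$ consist of one vertex from each component of the second kind.
Then $I$ is independent, and all neighbors of its vertices in $B$ belong to $Z$.
So $B-(Z-I)$ has at least $q_{2}$ isolated vertices.
Hence by (\ref{eq4.3}),
\begin{equation}\label{eq4.6}
q_{2}\leq \frac{1}{2}+\frac{|X|}{\lambda }.
\end{equation}

If $|X|<\frac{\lambda }{2}$, then (\ref{eq4.5}) and (\ref{eq4.6}) give $q_{1}\leq 1$ and $q_{2}=0$, contrary to $c(B-X)\geq 2$.
Thus $|X|\geq \frac{\lambda }{2}$, and
$$
c(B-X)=q_{1}+q_{2}\leq \frac{3}{2}+\frac{3|X|}{\lambda }\leq \frac{6|X|}{\lambda }=\frac{2|X|}{3t}.\qedhere
$$
\end{proof}

\begin{claim}\label{cl4.4}
There is $v\in V(B)$ such that $C-V(B-v)$ has a perfect matching.
\end{claim}

\begin{proof}
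Take $u\in V(B)$ and a perfect matching $M'$ of $C-u$.
The symmetric difference of $M$ and $M'$ contains a path from $r$ to $u$ whose edges belong alternately to $M'$ and $M$, starting with $M'$.
Let $v$ be the first vertex of this path in $B$, and let $R$ be the subpath from $r$ to $v$.
Since $V(B)$ is closed, the last edge of $R$ belongs to $M'$.
Hence $M'\cap E(R)$ is a perfect matching of $R$, and $V(R)-\{r,v\}$ is closed.
It follows that $V(C)-(V(B)\cup V(R))$ is closed.
The edges of $M$ inside this set, together with $M'\cap E(R)$, form the required matching.
\end{proof}

Set $D=B-v$.
By Claim~\ref{cl4.2}, $|D|$ is odd and at least $N+t$.
By Claim~\ref{cl4.4}, $C-V(D)$ has a perfect matching.
Finally, let $X\subseteq V(D)$ and suppose that $q=c(D-X)\geq 2$.
Applying Claim~\ref{cl4.3} to $X\cup \{v\}$, we get $|X|\geq \frac{3}{2}tq-1\geq tq$.
Therefore $D$ is $t$-tough.
\end{proof}

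\section{Proof of Theorem~\ref{thm2} and its corollaries}\label{sec5}

The reduction to hypomatchable components follows \cite{EFO}.
It rests on the next theorem, which goes back to Cornu\'{e}jols and Hartvigsen~\cite{CH}.
A proof of the form stated here is given in \cite[Section~2]{EFO}.

\begin{Thm}\label{ThmE}
Let $\F$ be a set of connected graphs with $P_{2}\in \F$.
If a graph $G$ has no $\F$-factor, then there is $S\subseteq V(G)$ such that more than $|S|$ components of $G-S$ are hypomatchable and have no $\F$-factor.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) Let $G$ be a $t$-tough graph of order at least $N+t$, and let $X\subseteq V(G)$.
It suffices to show that $s_{N}(G-X)\leq \frac{1}{t}|X|$.
This follows from toughness if $c(G-X)\geq 2$, and it is trivial if $s_{N}(G-X)=0$.
In the remaining case, $G-X$ is a connected graph of order at most $N$.
Then $|X|\geq t$ and $s_{N}(G-X)=1$.

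(ii) Let $G$ be a graph without an $\F$-factor, and let $S$ be as in Theorem~\ref{ThmE}.
Let $C_{1},\ldots ,C_{m}$, with $m>|S|$, be hypomatchable components of $G-S$ without an $\F$-factor.

Suppose that some $C_{j}$ satisfies the hypothesis of Theorem~\ref{thm4}, and let $D$ be the subgraph given by that theorem.
By assumption, $D$ has an $\F$-factor.
Together with a perfect matching of $C_{j}-V(D)$, it forms an $\F$-factor of $C_{j}$, a contradiction.

Hence, since $t$ is an integer, for each $j$ there is $X_{j}\subseteq V(C_{j})$ with
$$
18t\,s_{N}(C_{j}-X_{j})\geq |X_{j}|+1.
$$
Set $X=S\cup X_{1}\cup \cdots \cup X_{m}$.
Then
$$
18t\,s_{N}(G-X)\geq \sum _{j=1}^{m}|X_{j}|+m>|X|.
$$
Thus $G$ violates the condition in (ii).
\end{proof}

For Corollary~\ref{cor1}, we need tough graphs without short cycles.

\begin{Thm}[Alon~\cite{A}]\label{ThmF}
For all positive integers $t$ and $l$, there are arbitrarily large $t$-tough graphs with no cycle of length at most $l$.
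\end{Thm}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Clearly (a) implies (b), with $N=1$.

Assume (b), and set $t=\lceil 1/\varepsilon \rceil $.
Let $l$ be the largest order of a member of $\F$.
By Theorem~\ref{ThmF} and Fact~\ref{fact1}, there is a $t$-tough graph of odd order at least $N+t$ with no cycle of length at most $l$.
By Theorem~\ref{thm2}(i), this graph has an $\F$-factor.
Some component of the factor has odd order, and this component contains no cycle.
Thus (c) holds.

Assume that $\F$ contains a tree $H$ of odd order $h$.
In view of Theorem~\ref{thm2}(ii) with $N=1$ and $t=h$, it suffices to find an $\F$-factor in every $h$-tough graph $G$ of odd order at least $h+1$.
A vertex of $G$ either is adjacent to all other vertices or has a neighborhood which separates $G$.
In both cases its degree is at least $h$.
Hence $G$ contains a copy of $H$, which can be found greedily.
Let $G'$ be obtained from $G$ by deleting the vertices of this copy.
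For $X\subseteq V(G')$, toughness gives
$$
c(G'-X)\leq \frac{|X|+h}{h}\leq |X|+1.
$$
Since $|G'|$ is even, the number of odd components of $G'-X$ has the same parity as $|X|$, and so is at most $|X|$.
By Tutte's theorem~\cite{T}, $G'$ has a perfect matching.
Thus $G$ has an $\F$-factor, and (a) holds with $\varepsilon =\frac{1}{18h}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
(i) Let $k\geq 1$.
A $t$-tough graph of odd order at least $2k-1+t$ has at least $2k+1$ vertices, and it is hamiltonian by assumption.
Its hamiltonian cycle can be cut into one copy of $P_{2k+1}$ and some copies of $P_{2}$.
Now apply Theorem~\ref{thm2}(ii) with $\F=\{P_{2},P_{2k+1}\}$ and $N=2k-1$.

(ii) Let $G$ be a $(t+1)$-tough graph of order $n$.
We may assume that $n\geq t+2$.
By Fact~\ref{fact1}, $G$ has a $t$-tough subgraph $G'$ of odd order $n'\geq n-1$.
Let $k\geq 1$ be the largest integer with $2k-1+t\leq n'$.
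By Theorem~\ref{thm2}(i), $G'$ has a $\{P_{2},P_{2k+1}\}$-factor.
As $n'$ is odd, this factor contains a copy of $P_{2k+1}$.
By the choice of $k$, we have $2k+1\geq n'+1-t\geq n-t$.
\end{proof}

\section{Examples}\label{sec6}

We use joins of complete graphs, in the spirit of the examples in \cite{EF1}.
For positive integers $g$, $\Delta $ and $m$, set
$$
R(g,\Delta ,m)=K_{m}+(\Delta m+1)K_{g}.
$$

\begin{lem}\label{lem6.1}
Let $R=R(g,\Delta ,m)$ and $X\subseteq V(R)$.
Then
$$
(g-1)\,i(R-X)\leq |X|\quad\mbox{and}\quad (\Delta (g-1)+1)\,i(R-X)\leq \Delta |X|+1.
$$
\end{lem}

\begin{proof}
Set $a=i(R-X)$.
We may assume that $a\geq 1$.
If $X$ does not contain $V(K_{m})$, then $R-X$ is connected, and so it consists of a single vertex.
Thus $a=1$ and $|X|=|R|-1\geq g$, and both inequalities hold.

Suppose that $X$ contains $V(K_{m})$.
Each isolated vertex of $R-X$ is then the only remaining vertex of a copy of $K_{g}$.
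Hence $a\leq \Delta m+1$ and $|X|\geq m+(g-1)a$.
This gives the first inequality, and also
$$
\Delta |X|+1\geq \Delta m+1+\Delta (g-1)a\geq (\Delta (g-1)+1)a.\qedhere
$$
\end{proof}

\subsection{Graphs without $P_{L}$-factor}\label{sec6.1}

Let $L$ and $g$ be as in Theorem~\ref{thm1}.
By the definition of $g$, the graph $K_{g}$ has no $P_{L}$-factor.
Applying Proposition~\ref{prop2.1} with $\Delta =2$ and $X=V(K_{m})$, we see that $R(g,2,m)$ has no $P_{L}$-factor for any $m\geq 1$.
Together with Lemma~\ref{lem6.1}, this shows that Theorem~\ref{thm1} is best possible.

\begin{prop}\label{prop6.2}
For $L$ and $g$ as in Theorem~\ref{thm1}, there are infinitely many connected graphs $G$ without a $P_{L}$-factor such that $i(G-X)\leq \frac{2|X|+1}{2g-1}$ for all $X\subseteq V(G)$.
\end{prop}

Now suppose that the greatest common divisor $d$ of $L$ exceeds $1$.
If $n\geq 2$ is not a multiple of $d$, then $K_{n}$ has no $P_{L}$-factor, although $i(K_{n}-X)\leq \frac{1}{n-1}|X|$ for all $X\subseteq V(K_{n})$.
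Since $n$ can be arbitrarily large, no positive coefficient is sufficient for such a set $L$.

\subsection{Graphs without $\{P_{2},H\}$-factor for a tree $H$}\label{sec6.2}

Let $H$ be a tree of odd order $h\geq 5$ and maximum degree $\Delta $.
The graph $K_{h-2}$ has odd order less than $h$, and so it has no $\{P_{2},H\}$-factor.
By Proposition~\ref{prop2.1}, neither has $R(h-2,\Delta ,m)$.
The first inequality of Lemma~\ref{lem6.1} now shows that the coefficient in Corollary~\ref{cor1} has the right order of magnitude.

\begin{prop}\label{prop6.3}
For every tree $H$ of odd order $h\geq 5$, there are infinitely many connected graphs $G$ without a $\{P_{2},H\}$-factor such that $i(G-X)\leq \frac{1}{h-3}|X|$ for all $X\subseteq V(G)$.
\end{prop}

\end{document}
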